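\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\bF}{\mathbb F}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemm}[thrm]{Lemma}
\newtheorem{defi}[thrm]{Definition}

\begin{document}

\title{Expansions of complete bipartite graphs:\\ a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G^+$ be the triple system formed by adding a private new vertex to every edge of a graph $G$.
Kostochka, Mubayi and Verstra\"ete proved that its Tur\'an number for $G=K_{s,t}$ and $3\le s\le t$ is $O(n^{3-3/s})$, and that
\[ \ex_3(n,K_{s,t}^+)=\Theta(n^{3-3/s}) \]
if in addition $t>(s-1)!$. We give a short proof that relies on no earlier theorem.
The known proofs of the lower bound count triangles in the projective norm graphs, and quote a result from commutative algebra
to exclude $K_{s,t}$. We observe that in characteristic two every triple of field elements gives exactly one triangle,
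and we replace the commutative algebra by Lagrange interpolation and a comparison of dimensions.
\end{abstract}

\section{Introduction}

A {\em triple system} is a family of $3$-element sets of vertices. For a graph $G$, the {\em expansion} $G^+$
is the triple system obtained by introducing one new vertex $v_e$ for each edge $e$ of $G$, and replacing $e$ by $e\cup\{v_e\}$.
We write $\ex_3(n,G^+)$ for the largest size of a $G^+$-free triple system on $n$ vertices. The largest number of edges and the largest
number of triangles in a $G$-free graph on $n$ vertices are denoted by $\ex_2(n,G)$ and $\ex(n,K_3,G)$ respectively.
Several classical problems on set systems concern expansions; see the survey of Mubayi and Verstra\"ete~\cite{MV}.

\subsection{Expansions of bipartite graphs}

Our aim is a simple proof of the main theorem of Kostochka, Mubayi and Verstra\"ete~\cite{KMV}.

\begin{thrm}[\cite{KMV}]\label{kst}
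Let $t\ge s\ge3$ be fixed. Then $\ex_3(n,K_{s,t}^+)=O(n^{3-3/s})$. If moreover $t>(s-1)!$, then $\ex_3(n,K_{s,t}^+)=\Theta(n^{3-3/s})$.
\end{thrm}

Alon and Shikhelman~\cite{AS} obtained the same bounds for $\ex(n,K_3,K_{s,t})$, and Gerbner~\cite{G} showed that
$\ex_3(n,G^+)$ and $\ex(n,K_3,G)$ always differ by $O(n^2)$. For the upper bound we combine Gerbner's reduction with an idea
used in both \cite{KMV} and \cite{AS}: in a $K_{s,t}$-free graph, every neighborhood is $K_{s-1,t}$-free.
This part only streamlines known arguments. One repeatedly deletes a vertex of smallest degree, and neither the
full subhypergraphs of \cite{KMV} nor the power mean inequality of \cite{AS} is needed.
The same deletion gives another result of~\cite{KMV}, where the hypothesis is $o(n^\varphi)$.

\begin{thrm}\label{golden}
Let $\varphi=(1+\sqrt5)/2$. If $\ex_2(n,G)=O(n^{\varphi})$, then $\ex_3(n,G^+)=O(n^2)$.
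\end{thrm}

\subsection{Norm graphs}

The difficulty of Theorem~\ref{kst} lies in the lower bound. As in \cite{KMV} and \cite{AS}, we use the projective norm graphs
of Alon, R\'onyai and Szab\'o~\cite{ARS}. Two things must be shown about them, and we simplify both.

First, they have many triangles. In \cite{KMV} this is proved by estimating the number of solutions of a norm equation, and in \cite{AS} by summing the
cubes of the eigenvalues. We take the field to have characteristic two. Then the triangles correspond bijectively to the triples of field
elements, and there is nothing to estimate.

Second, they have no $K_{s,(s-1)!+1}$. Both \cite{KMV} and \cite{AS} quote this from \cite{ARS}, where it is reduced by a change of variables to a lemma of
Koll\'ar, R\'onyai and Szab\'o~\cite{KRS}. That lemma is proved by showing that a certain polynomial map is finite, computing its degree,
and applying a general theorem on the fibers of finite maps. Bayer, M\'esz\'aros, R\'onyai and Szab\'o~\cite{BMRS} found an argument without
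commutative algebra for $s=4$, and we know of no earlier such argument for general $s$. We prove the following homogeneous form of the lemma
by linear algebra. It applies to the norm graphs with no change of variables.

\begin{thrm}\label{system}
Let $K$ be a field and $d\ge1$. For each $j\in\{1,\dots,d\}$, let $u_{0j},u_{1j},\dots,u_{dj}$ be distinct elements of $K$, and put
\[ f_i=(x_1+u_{i1})(x_2+u_{i2})\cdots(x_d+u_{id})\qquad(0\le i\le d). \]
Then for any $c_1,\dots,c_d\in K$, at most $d!$ points of $K^d$ satisfy $f_i=c_if_0$ for all $1\le i\le d$.
\end{thrm}

Our Lemma~\ref{lagrange} is an explicit substitute for the finiteness step of \cite{KRS}. The count that follows it uses
a standard idea, that of imposing vanishing to high order and letting the order tend to infinity. This idea underlies Hilbert--Samuel multiplicity,
and is known in combinatorics as the method of multiplicities~\cite{DKSS}.

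\section{Preliminaries}

{\bf Notation and terminology.} We write $|H|$ for the number of edges of a graph or triple system $H$. The {\em codegree} of a pair of vertices in a
triple system is the number of triples containing the pair. A polynomial $g\in K[x_1,\dots,x_d]$ {\em vanishes to order $k$} at $z\in K^d$
if every term of $g(z+y)$, as a polynomial in $y_1,\dots,y_d$, has total degree at least $k$. In particular, a product with $k$ factors that are zero at $z$ vanishes
to order $k$ at $z$.

\medskip

We include the proofs of two known lemmas. The first is due to Gerbner~\cite{G}.

\begin{lemm}\label{reduce}
If $G$ is a graph with $p$ vertices, then
\[ \ex(n,K_3,G)\le\ex_3(n,G^+)\le\ex(n,K_3,G)+(p+|G|)\binom n2. \]
\end{lemm}

\begin{proof}
The triangles of a $G$-free graph form a $G^+$-free triple system, which gives the first inequality.
For the second, let $H$ be a $G^+$-free triple system on $n$ vertices, and let $F$ be the graph of pairs with codegree at least $p+|G|$.
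Then $F$ is $G$-free, since the edges of a copy of $G$ in $F$ could be extended one at a time to triples of $H$, each by an unused vertex.
Every triple of $H$ is a triangle of $F$ or contains a pair of codegree less than $p+|G|$.
\end{proof}

The second is the theorem of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}, with a crude constant.

\begin{lemm}\label{degree}
A $K_{r,t}$-free graph $F$ on $m\ge1$ vertices has minimum degree $\delta\le(r+t)m^{1-1/r}$, and $|F|\le(r+t)m^{2-1/r}$.
\end{lemm}

\begin{proof}
For the first claim we may assume $\delta\ge r$. Count the ways to choose a vertex and a sequence of $r$ distinct neighbors of it.
Any $r$ vertices have fewer than $t$ common neighbors, so $m(\delta-r)^r\le tm^r$, and the first claim follows.
For the second, delete vertices of minimum degree one at a time.
\end{proof}

\section{Proof of Theorem \ref{system}}

Let $V_m$ be the space of polynomials in $K[x_1,\dots,x_d]$ of degree less than $m$ in each variable, so that $\dim V_m=m^d$.

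\begin{lemm}\label{lagrange}
For every $m\ge d$ we have $V_{m+1}\subseteq f_0V_m+f_1V_m+\dots+f_dV_m$.
\end{lemm}

\begin{proof}
For each $j$, the Lagrange polynomials
\[ L_{ij}=\prod_{0\le \ell\le d,\ \ell\ne i}(x_j+u_{\ell j})\qquad(0\le i\le d) \]
form a basis for the polynomials in $x_j$ of degree at most $d$. Hence $V_{d+1}$ is spanned by the products $L_{i_11}L_{i_22}\cdots L_{i_dd}$.
In such a product, the $d$ indices $i_1,\dots,i_d$ miss some $i\in\{0,1,\dots,d\}$. Then the $j$th factor is divisible by $x_j+u_{ij}$ for every $j$,
so the product lies in $f_iV_d$. This proves the case $m=d$. The general case follows on multiplying by the monomials of degree at most $m-d$ in each variable.
\end{proof}

\noindent{\bf Proof of Theorem \ref{system}.}
Let $Z$ be a finite set of common zeros of the polynomials $h_i=f_i-c_if_0$, $1\le i\le d$. Fix $k\ge1$, and let $J$ be the space of polynomials
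that vanish to order $k$ at every point of $Z$. We find many polynomials that are linearly independent modulo $J$, and then show that modulo $J$ they lie in a small space.

For each $z\in Z$, choose a polynomial $e_z$ (a product of linear factors will do) that is nonzero at $z$ and zero on the rest of $Z$. The polynomials
\begin{equation}\label{family}
e_z^k\,x_1^{\alpha_1}\cdots x_d^{\alpha_d}\qquad(z\in Z,\ \ \alpha_1+\dots+\alpha_d<k)
\end{equation}
are linearly independent modulo $J$. Indeed, suppose $\sum_z e_z^kp_z\in J$, where each $p_z$ has total degree less than $k$.
At a given $z\in Z$ all the other summands vanish to order $k$, so $e_z^kp_z$ does too. As $e_z(z)\neq0$, so does $p_z$, and therefore $p_z=0$.
The number of polynomials in \eqref{family} is $|Z|\binom{k+d-1}{d}\ge|Z|k^d/d!$.

Choose $m\ge k$ so large that all of them lie in $V_{d+m}$. Apply Lemma~\ref{lagrange} $m$ times and substitute $f_i=c_if_0+h_i$ for $1\le i\le d$.
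This shows that every element of $V_{d+m}$ is a sum of polynomials of the form
\[ f_0^{\,m-r}\,h_{i_1}\cdots h_{i_r}\,g\qquad(0\le r\le m,\ \ g\in V_d). \]
Those with $r\ge k$ lie in $J$. Those with $r<k$ lie in $f_0^{\,m-k}V_{d+k}$, because $f_0$ and the $h_i$ have degree at most one in each variable. Thus
\[ V_{d+m}\subseteq f_0^{\,m-k}V_{d+k}+J, \]
and comparing dimensions modulo $J$ gives $|Z|k^d/d!\le(d+k)^d$. Letting $k\to\infty$, we obtain $|Z|\le d!$. \qed

\section{Proofs of Theorems \ref{kst} and \ref{golden}}

{\bf Proof of Theorem \ref{kst}.} Since $3-3/s\ge2$, Lemma~\ref{reduce} shows that it suffices to prove both bounds for $\ex(n,K_3,K_{s,t})$.

We begin with the upper bound. Put $c=s+t$. By Lemma~\ref{degree}, a $K_{s,t}$-free graph on at most $n$ vertices has a vertex $v$ of degree $\delta\le cn^{1-1/s}$.
The neighborhood of $v$ induces a $K_{s-1,t}$-free graph, so by Lemma~\ref{degree} again, the number of triangles through $v$ is at most
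\begin{equation}\label{local}
c\,\delta^{\,2-\frac1{s-1}}\le c^3n^{\frac{s-1}{s}\cdot\frac{2s-3}{s-1}}=c^3n^{2-3/s}.
\end{equation}
Deleting $v$ and repeating, we get $\ex(n,K_3,K_{s,t})\le c^3n^{3-3/s}$.

\medskip

For the lower bound, let $q\ge 2$ be a power of $2$, and put $d=s-1$ and $K=\bF_{q^d}$. For $A\in K$, the norm
$N(A)=A\cdot A^q\cdots A^{q^{d-1}}$ lies in $\bF_q$, and is zero only if $A=0$.

\begin{defi}[\cite{ARS}]
The graph $\Gamma_q$ has vertex set $K\times\bF_q^*$, and $(A,a)$ is adjacent to $(B,b)$ when $N(A+B)=ab$.
\end{defi}

As $A+A=0$ in $K$, adjacent vertices have different first coordinates. In particular there are no loops, as was noted in \cite{BMRS}.

\begin{lemm}\label{triangles}
The graph $\Gamma_q$ has exactly $\binom{q^{s-1}}3$ triangles.
\end{lemm}

\begin{proof}
Let $A,B,C\in K$ be distinct. Then $\alpha=N(B+C)$, $\beta=N(C+A)$ and $\gamma=N(A+B)$ are nonzero, and
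$(A,a),(B,b),(C,c)$ form a triangle if and only if
\[ bc=\alpha,\qquad ca=\beta,\qquad ab=\gamma. \]
The group $\bF_q^*$ has odd order, so $\alpha\beta\gamma$ has a unique square root $w$ in it. The equations force $abc=w$, and hence their
unique solution is $(a,b,c)=(w/\alpha,w/\beta,w/\gamma)$.
\end{proof}

The next lemma is from \cite{ARS}, and the use of conjugates in its proof is from \cite{KRS}.

\begin{lemm}\label{free}
Any $s$ vertices of $\Gamma_q$ have at most $(s-1)!$ common neighbors.
\end{lemm}

\begin{proof}
Let the vertices be $(A_i,a_i)$, $0\le i\le d$. A common neighbor $(X,x)$ satisfies $N(X+A_i)=a_ix$ for all $i$.
If there is one, then $A_i=A_\ell$ implies $a_i=a_\ell$, so we may assume that the $A_i$ are distinct. The map $A\mapsto A^q$ is an automorphism of $K$.
Therefore the elements $u_{ij}=A_i^{q^{j-1}}$ satisfy the hypothesis of Theorem~\ref{system}, and at the point $z=(X,X^q,\dots,X^{q^{d-1}})$ we have
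\[ f_i(z)=N(X+A_i)=a_ix=\frac{a_i}{a_0}\,f_0(z)\qquad(1\le i\le d). \]
By Theorem~\ref{system} there are at most $d!$ choices for $z$, and $z$ determines both $X$ and $x$.
\end{proof}

Now let $t>(s-1)!$ and $n\ge2^s$. Take the largest power $q$ of $2$ with $q^s\le n$, so that $q>n^{1/s}/2$. The graph $\Gamma_q$ has at most $n$ vertices,
and we add isolated vertices until it has exactly $n$. It is $K_{s,t}$-free by Lemma~\ref{free}, and it has
$\binom{q^{s-1}}3=\Omega(n^{3-3/s})$ triangles by Lemma~\ref{triangles}. This is the required lower bound. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{golden}.} Choose $c$ such that $\ex_2(m,G)\le cm^\varphi$ for all $m$. A $G$-free graph on at most $n$ vertices has a
vertex $v$ of degree $\delta\le2cn^{\varphi-1}$. The neighborhood of $v$ is $G$-free and $\varphi(\varphi-1)=1$, so $v$ lies in at most $c\delta^\varphi\le c(2c)^\varphi n$
triangles. Deleting $v$ and repeating gives $\ex(n,K_3,G)=O(n^2)$, and Lemma~\ref{reduce} finishes the proof. \qed

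\section{Concluding remarks}

$\bullet$ For $s\ge4$, every proof of the lower bound in Theorem~\ref{kst} must produce $K_{s,t}$-free graphs of the extremal order of magnitude.
Indeed, the left side of \eqref{local} is at most $\delta\cdot c^2n^{1-2/s}$, so a $K_{s,t}$-free graph $F$ on $n$ vertices has $O(n^{1-2/s}|F|)$ triangles.
By Lemma~\ref{reduce}, the bound $\ex_3(n,K_{s,t}^+)=\Omega(n^{3-3/s})$ therefore implies $\ex_2(n,K_{s,t})=\Omega(n^{2-1/s})$. This is why we have
proved Lemma~\ref{free} rather than quoted it.

\medskip

$\bullet$ The lemma of \cite{KRS} in its original form says that the system $f_i=c_i$, $1\le i\le d$, has at most $d!$ solutions.
The argument of Section~3 proves this as well, if each factor $x_j+u_{0j}$ is replaced by $1$ throughout. For each $j$ the polynomials $L_{ij}$ are still a basis,
and nothing else changes.

\medskip

$\bullet$ The bound $d!$ in Theorem~\ref{system} is attained when all $c_i$ are zero: each permutation $\pi$ of $\{1,\dots,d\}$ gives the solution $x_j=-u_{\pi(j)j}$.
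A better bound in Lemma~\ref{free} would thus have to use more about the system than the hypothesis of Theorem~\ref{system}.

\end{document}
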